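\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prob}{Problem}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\EE}{\mathbb E}
\newcommand{\T}{\mathcal T}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Primitive stereohedra in hyperbolic space]{Voronoi's theorem for primitive stereohedra in hyperbolic space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the cocompact discrete groups $\Gamma$ of isometries of $\HH^n$, $n\ge3$, for which Voronoi's theorem on primitive parallelohedra remains true. Suppose that $\Gamma$ acts transitively on the tiles of some primitive tiling. Then all such tilings are Dirichlet tilings if and only if both $H^1(\Gamma,\R)$ and $H^1(\Gamma,\R^{n,1})$ vanish. We also give a criterion for a single tiling, and construct primitive tile-transitive tilings of $\HH^3$ that are not the Dirichlet tiling of any point set.
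\end{abstract}

\maketitle

\section{Primitive stereohedra and Dirichlet domains}

\begin{defin}
A \emph{tiling} of the Euclidean space $\EE^n$ or the hyperbolic space $\HH^n$ is a locally finite covering by compact convex $n$-polytopes, any two of which are disjoint or meet in a common proper face. It is a \emph{$\Gamma$-tiling} if a group $\Gamma$ of isometries permutes the tiles transitively. The tiles are then called \emph{stereohedra}.
\end{defin}

Such a group is discrete and cocompact, and the stabilizer of a tile is finite. If the stabilizer is trivial, the tile is a convex fundamental polyhedron of $\Gamma$.

\begin{defin}
A tiling is \emph{primitive} if each face of codimension $k$ lies in exactly $k+1$ tiles. It is a \emph{Dirichlet tiling} if there are points $o_T$, called \emph{sites}, such that every tile $T$ equals $\{x: d(x,o_T)\le d(x,o_S)\text{ for all tiles }S\}$.
\end{defin}

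Voronoi \cite{Vor} proved that if $\Gamma$ is a lattice of translations of $\EE^n$, then every primitive $\Gamma$-tiling is an affine image of a Dirichlet tiling. He did this by lifting the tiling to a convex polyhedral surface. For lattices, primitivity was later weakened by Zhitomirskii \cite{Zhi}, Ordine \cite{Ord}, and Garber, Gavrilyuk and Magazinov \cite{GGM}. For $n\ge3$ the lifting needs no group at all; see Davis \cite{Dav}, Aurenhammer \cite{Aur} and Rybnikov \cite{Ryb}. It follows that for $n\ge3$ Voronoi's theorem holds for every Euclidean crystallographic group (see Section \ref{sec:eucl}).

The comparison of general stereohedra with Dirichlet ones is an old theme in the Euclidean theory \cite{GS}. For $\HH^3$, Zare \cite{Zar} asked which polyhedra are Dirichlet cells of orbits of cocompact groups, and which other polyhedra tile. We consider the part of this question that corresponds to Voronoi's theorem.

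\begin{prob}\label{prob}
Let $n\ge3$. Is every primitive $\Gamma$-tiling of $\HH^n$ a Dirichlet tiling? If not, for which groups $\Gamma$ is this true?
\end{prob}

Nothing corresponds here to the affine map in Voronoi's theorem, because a projective transformation preserving the Klein model is an isometry.

The opposite question, whether a generic Dirichlet tiling of $\HH^3$ is primitive, goes back to J\o rgensen and Marden \cite{JM}. Kapovich \cite{Kap} discusses a gap in their argument and proves primitivity away from the vertices for a class of groups that includes the torsion-free ones. He also reports a proof by Ushijima of the full statement for purely loxodromic subgroups of $\mathrm{PSL}(2,\mathbb C)$. We do not use these results, but they show that primitive fundamental polyhedra are a natural class.

In this paper we solve Problem \ref{prob}. The group $\Gamma$ acts linearly on the Minkowski space $\R^{n,1}$ and trivially on $\R$, so that $H^1(\Gamma,\R)=\operatorname{Hom}(\Gamma,\R)$.

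\begin{thm}\label{main}
Let $n\ge3$, and let $\Gamma$ be a group of isometries of $\HH^n$ that admits a primitive $\Gamma$-tiling. Every primitive $\Gamma$-tiling is a Dirichlet tiling if and only if
\[
H^1(\Gamma,\R)=0\qquad\text{and}\qquad H^1(\Gamma,\R^{n,1})=0 .
\]
\end{thm}

Theorem \ref{crit} is a criterion for a single tiling. Theorem \ref{example} gives a counterexample in $\HH^3$ for an explicit group, so the answer to the first question in Problem \ref{prob} is negative.

The lifting in Section \ref{sec:scal} is the classical one, transferred to $\HH^n$. We prove its existence with the gain function, following \cite{RR,GGM}. The group $H^1(\Gamma,\R^{n,1})$ is familiar from bending \cite{JoM} and from flat spacetimes. Convex subsets of $\R^{n,1}$ invariant under the corresponding affine actions were studied by Mess \cite{Mes}, Bonsante \cite{Bon}, and Fillastre and Veronelli \cite{FV}. The second of our two deformations in Section \ref{sec:main} is of this kind. The first deformation uses affine actions by similarities.

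We do not know of an earlier statement of Problem \ref{prob} in this exact form, and we do not settle the broader questions above. In particular, we say nothing about non-primitive tilings, or about whether every $\Gamma$-tiling is combinatorially equivalent to a Dirichlet tiling.

\section{Canonical scaling and liftings}\label{sec:scal}

We use the model $\HH^n=\{x\in\R^{n,1}:\ip xx=-1,\ x_0>0\}$, in which $\ip xy=-\cosh d(x,y)$. Faces of codimension $2$ are called \emph{ridges}. If tiles $T$ and $S$ share a facet, then $\nu(T,S)$ denotes the unit normal of this facet with $\ip{x}{\nu(T,S)}\le0$ on $T$. The facet normals of a tile span $\R^{n,1}$, since the cone over a compact tile is pointed.

\begin{defin}
A \emph{lifting} of a tiling $\T$ is a family of vectors $c_T\in\R^{n,1}$, $T\in\T$, such that
\[
T=\{x\in\HH^n:\ip{x}{c_T}\ge\ip{x}{c_S}\text{ for all }S\in\T\}.
\]
\end{defin}

Thus $\T$ is a Dirichlet tiling exactly when it has a lifting with all $c_T\in\HH^n$.

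For a face $K$ of codimension $k$, the space $K^\perp\subset\R^{n,1}$ is Euclidean of dimension $k$. The tiles containing $K$ determine a complete fan of pointed cones in $K^\perp$.

Let $\T$ be primitive, and let $T_0,T_1,T_2$ be the tiles at a ridge. Put $F_{ij}=T_i\cap T_j$. The fan of the ridge consists of three angles smaller than $\pi$. Hence there are positive numbers $s(F_{ij})$, unique up to a common factor, such that
\begin{equation}\label{scal}
s(F_{01})\nu(T_0,T_1)+s(F_{12})\nu(T_1,T_2)+s(F_{20})\nu(T_2,T_0)=0 .
\end{equation}

\begin{defin}
For two facets $F,F'$ sharing a ridge, the ratio $s(F')/s(F)$ prescribed by \eqref{scal} is the \emph{gain} $g(F,F')$. A \emph{canonical scaling} is a positive function $s$ on all facets of $\T$ that satisfies \eqref{scal} at every ridge.
\end{defin}

\begin{lem}\label{local}
Let $K$ be a face of codimension $3$ of a primitive tiling. There is a positive function on the facets containing $K$ that satisfies \eqref{scal} at all ridges containing $K$.
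\end{lem}

\begin{proof}
The fan in $K^\perp$ has four maximal cones. Each has at least three walls, and different walls lead to different neighbours. So the cones are simplicial and pairwise adjacent, and they are spanned by the triples among four vectors $r_0,\dots,r_3$.

Adjacent cones lie on opposite sides of their common wall. Therefore all coefficients of the linear relation among the $r_i$ have the same sign, and the fan is the normal fan of the tetrahedron $\{z\in K^\perp:\ip{z}{r_i}\le1\text{ for all }i\}$. Assign to each facet the length of the corresponding edge of this tetrahedron. Then \eqref{scal} says that the edge vectors of a triangular face sum to zero.
\end{proof}

We will use a standard fact. Consider a locally finite polytopal decomposition of $\HH^n$, of $\EE^n$, or of a sphere of dimension at least $2$. Let $\omega$ be an antisymmetric function on ordered pairs of adjacent maximal cells, with values in an abelian group.
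\begin{itemize}
\item[$(*)$] If $\omega$ sums to zero around each cell of codimension $2$, then $\omega(A,B)=f(B)-f(A)$ for some function $f$ on the maximal cells.
\end{itemize}
This holds because the $2$-skeleton of the dual cell complex is simply connected.

\begin{lem}\label{lift}
A primitive tiling of $\HH^n$, $n\ge3$, has a lifting $(c_T)$. Any other lifting has the form $(\alpha c_T+v)$ with $\alpha>0$ and $v\in\R^{n,1}$.
\end{lem}

\begin{proof}
Fix a tile $T$. By Lemma \ref{local}, the product of the gains around any $(n-3)$-face in $\partial T$ equals $1$. Applying $(*)$ to the sphere $\partial T$, we obtain a positive function $s_T$ on the facets of $T$ with $s_T(F')/s_T(F)=g(F,F')$ for all adjacent facets $F,F'$.

For tiles $T,S$ with a common facet $F$, put $r(T,S)=s_T(F)/s_S(F)$. Around a ridge we have
\[
r(T_0,T_1)\,r(T_1,T_2)\,r(T_2,T_0)=g(F_{20},F_{01})\,g(F_{01},F_{12})\,g(F_{12},F_{20})=1 .
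\]
By $(*)$ we can write $r(T,S)=m(S)/m(T)$ with $m>0$. The functions $m(T)s_T$ agree on common facets, and together they form a canonical scaling $s$. A third application of $(*)$ gives vectors $c_T$ such that
\begin{equation}\label{diff}
c_S-c_T=s(T\cap S)\,\nu(T,S)\qquad\text{for all adjacent tiles }T,S.
\end{equation}

Let $x$ be an interior point of $T$, and let $S\ne T$. Join $x$ to an interior point of $S$ by a segment that misses all ridges. It passes through tiles $T=T_0,T_1,\dots,T_k=S$, and $\ip{x}{\nu(T_{i-1},T_i)}<0$ for each $i$. Summing \eqref{diff} gives $\ip{x}{c_S}<\ip{x}{c_T}$. On the other hand, if $x\notin T$, then $x$ violates a facet inequality of $T$, so $\ip{x}{c_S}>\ip{x}{c_T}$ for some neighbour $S$. Thus $(c_T)$ is a lifting.

For an arbitrary lifting and adjacent tiles $T,S$, the vector $c_S-c_T$ is nonzero and orthogonal to $T\cap S$. So \eqref{diff} holds with some positive function $s$, and this function is a canonical scaling. Any two facets are joined by a chain of facets in which consecutive ones share a ridge. Hence the gains determine $s$ up to a factor, which proves uniqueness.
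\end{proof}

To construct tilings we need to recognize primitivity from the vectors. For a family $(c_i)_{i\in I}$ in $\R^{n,1}$, let $J(x)$ be the set of indices that maximize $\ip{x}{c_i}$. The \emph{cell} of the index $i$ is $\{x\in\HH^n:i\in J(x)\}$.

\begin{lem}\label{indep}
\textup{(a)} For a lifting of a primitive tiling, the vectors $c_i$, $i\in J(x)$, are affinely independent for every $x$.

\textup{(b)} Suppose that the cells of a family $(c_i)$ are nonempty and compact and form a locally finite covering of $\HH^n$. If the vectors $c_i$, $i\in J(x)$, are affinely independent for every $x$, then the cells form a primitive tiling with lifting $(c_i)$.
\end{lem}

\begin{proof}
In both cases, a small neighbourhood of $x$ meets only the cells indexed by $J(x)$. For $i,j\in J(x)$ we have $c_i-c_j\in x^\perp$, so $\ip{x+z}{c_i-c_j}=\ip{z}{c_i-c_j}$ for $z\in x^\perp$. In the projective chart $x+x^\perp$, the cells near $x$ therefore form the normal fan of the polytope $\Delta=\operatorname{conv}\{c_i:i\in J(x)\}$, translated into $x^\perp$. The smallest cone of this fan has codimension $\dim\Delta$.

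In (a), primitivity gives $|J(x)|=\dim\Delta+1$, as required.

In (b), every $\Delta$ is a simplex with vertex set indexed by $J(x)$. So each cell is an $n$-dimensional compact convex set that is locally polyhedral, that is, an $n$-polytope. If the cells of $i\neq j$ meet, their intersection is cut from each of them by the supporting hyperplane $(c_i-c_j)^\perp$. Thus the cells form a tiling. It is primitive because $|J(x)|=\dim\Delta+1$.
\end{proof}

\section{The affine action associated with a primitive tiling}\label{sec:act}

Let $\T$ be a primitive $\Gamma$-tiling of $\HH^n$, $n\ge3$, with a lifting $(c_T)$. For $\gamma\in\Gamma$, the vectors $\gamma^{-1}c_{\gamma T}$ form another lifting. By Lemma \ref{lift}, there are $\lambda(\gamma)>0$ and $\tau(\gamma)\in\R^{n,1}$ such that
\begin{equation}\label{action}
c_{\gamma T}=\lambda(\gamma)\,\gamma c_T+\tau(\gamma)\qquad\text{for all }T\in\T.
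\end{equation}
They are unique, because the vectors $c_T$ are not all equal. Uniqueness implies
\[
\lambda(\gamma\delta)=\lambda(\gamma)\lambda(\delta),\qquad
\tau(\gamma\delta)=\tau(\gamma)+\lambda(\gamma)\,\gamma\tau(\delta).
\]
Replacing $c_T$ by $\alpha c_T+v$ preserves $\lambda$ and replaces $\tau(\gamma)$ by $\alpha\tau(\gamma)+v-\lambda(\gamma)\gamma v$.

\begin{defin}
The homomorphism $\lambda\colon\Gamma\to\R_{>0}$ is the \emph{multiplier} of $\T$. If $\lambda\equiv1$, then $\tau$ is a cocycle, and $[\tau]\in H^1(\Gamma,\R^{n,1})$ is the \emph{translation class} of $\T$. It is defined up to a positive factor.
\end{defin}

\begin{thm}\label{crit}
A primitive $\Gamma$-tiling of $\HH^n$, $n\ge3$, is a Dirichlet tiling if and only if $\lambda\equiv1$ and $[\tau]=0$. In this case its sites satisfy $o_{\gamma T}=\gamma o_T$.
\end{thm}

\begin{proof}
Suppose that $\T$ is a Dirichlet tiling, and use the lifting $c_T=o_T$. Fix $\gamma$ and put $v=\gamma^{-1}\tau(\gamma)$. Taking Minkowski squares in \eqref{action}, we get
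\[
-1=-\lambda(\gamma)^2+2\lambda(\gamma)\ip{o_T}{v}+\ip vv .
\]
So $\ip{o_T}{v}$ does not depend on $T$. By \eqref{diff}, the vector $v$ is orthogonal to all facet normals, and hence $v=0$. The same equation now gives $\lambda(\gamma)=1$, and \eqref{action} becomes $o_{\gamma T}=\gamma o_T$.

Conversely, let $\lambda\equiv1$ and $[\tau]=0$. After translating the lifting we may assume that $\tau=0$. Fix a tile $P$ and put $o=c_P$. Then $c_{\gamma P}=\gamma o$, and in particular $o\ne0$. The function
\[
\Phi(x)=\max_{\gamma\in\Gamma}\ip{x}{\gamma o}
\]
is continuous and $\Gamma$-invariant on $\HH^n$. So it has a largest value $M$, and $\ip xo\le M$ for all $x\in\HH^n$. Letting $x$ go to infinity along geodesic rays, we see that $\ip{\ell}{o}\le0$ for every future null vector $\ell$. Therefore $o$ lies in the closed future cone.

It follows that $\Phi<0$ everywhere, so $M<0$. If $o$ were null, the supremum of $\ip xo$ over $\HH^n$ would be $0$, which is impossible. Thus $o$ is timelike. After multiplying the lifting by a positive number, all its vectors lie in $\HH^n$.
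\end{proof}

\section{Voronoi's theorem and the cohomology of the group}\label{sec:main}

We now show that both obstructions occur whenever the cohomology allows them. In the next two lemmas, $\T$ is a primitive Dirichlet $\Gamma$-tiling and $P$ is a tile with site $o$. By Theorem \ref{crit}, the tile $P$ and the point $o$ have the same finite stabilizer $G$.

Let $h\colon\Gamma\to\R$ be a homomorphism and let $u\colon\Gamma\to\R^{n,1}$ be a cocycle, so that $u(\gamma\delta)=u(\gamma)+\gamma u(\delta)$. Clearly $h=0$ on $G$. An affine action of a finite group has a fixed point, so after changing $u$ by a coboundary we may assume that $u=0$ on $G$. For $t\in\R$, consider two families of vectors indexed by $\Gamma/G$:
\begin{equation}\label{fam}
\text{(I)}\quad c_t(\gamma G)=e^{t h(\gamma)}\gamma o,\qquad\qquad
\text{(II)}\quad c_t(\gamma G)=\gamma o+t\,u(\gamma).
\end{equation}
Both satisfy
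\begin{equation}\label{equiv}
c_t(\delta\gamma G)=\lambda(\delta)\,\delta c_t(\gamma G)+\tau(\delta),
\end{equation}
where $(\lambda,\tau)=(e^{th},0)$ in case (I) and $(\lambda,\tau)=(1,tu)$ in case (II).

Choose Minkowski coordinates in which $o=(1,0,\dots,0)$, and let $\|\cdot\|$ be the Euclidean norm in these coordinates. Write $|\gamma|=d(o,\gamma o)$. The operator norm of $\gamma$ is $e^{|\gamma|}$. Choose $R$ such that $d(o,x)\le R$ for all $x\in P$.

\begin{lem}\label{growth}
There is a constant $C$ such that $|h(\gamma)|\le C(|\gamma|+1)$ and $\|u(\gamma)\|\le Ce^{|\gamma|}$ for all $\gamma\in\Gamma$.
\end{lem}

\begin{proof}
Divide the segment from $o$ to $\gamma o$ into $m=\lfloor|\gamma|\rfloor+1$ equal parts by points $p_0,\dots,p_m$. Choose $\gamma_i\in\Gamma$ with $p_i\in\gamma_iP$, taking $\gamma_0=1$ and $\gamma_m=\gamma$. The elements $\delta_i=\gamma_i^{-1}\gamma_{i+1}$ satisfy $|\delta_i|\le2R+1$, so they belong to a finite set independent of $\gamma$. We have
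\[
h(\gamma)=\sum_{i<m}h(\delta_i),\qquad u(\gamma)=\sum_{i<m}\gamma_iu(\delta_i),\qquad \|\gamma_i\|\le e^{i+R}.
\]
Both estimates follow, the second by summing a geometric progression.
\end{proof}

\begin{lem}\label{deform}
For all sufficiently small $|t|$, each of the families \eqref{fam} is a lifting of a primitive $\Gamma$-tiling.
\end{lem}

\begin{proof}
For $x\in P$ we have $\|x\|\le e^R$ and $\cosh d(x,\gamma o)\ge\frac12e^{|\gamma|-R}$. By Lemma \ref{growth}, the number $\ip{x}{c_t(\gamma G)}$ is at most
\[
-\tfrac12\exp\bigl(|\gamma|-R-C|t|(|\gamma|+1)\bigr)
\qquad\text{or}\qquad
-e^{|\gamma|}\bigl(\tfrac12e^{-R}-C|t|e^{R}\bigr)
\]
in cases (I) and (II) respectively. Both bounds tend to $-\infty$ as $|\gamma|\to\infty$, uniformly for small $|t|$. Also $\ip{x}{c_t(G)}=\ip xo\ge-\cosh R$. So there is a finite set $\mathcal F\subset\Gamma/G$ such that the set $J_t(x)$ of maximizing indices is a nonempty subset of $\mathcal F$ for all $x\in P$ and all small $|t|$.

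By \eqref{equiv}, we have $J_t(\delta x)=\delta J_t(x)$. Hence the cells cover $\HH^n$ and are permuted transitively by $\Gamma$; in particular they are nonempty. Each tile $\delta P$ meets only finitely many cells, so the covering is locally finite. If the cell of the index $G$ meets $\delta P$, then $\delta^{-1}G\in\mathcal F$, and this holds for only finitely many $\delta$. So the cells are compact.

We claim that for small $|t|$, every set $J_t(x)$ with $x\in P$ is contained in $J_0(x')$ for some $x'\in P$. Otherwise, since $\mathcal F$ is finite and $P$ is compact, there are sequences $t_k\to0$ and $x_k\to x'\in P$ for which $J_{t_k}(x_k)$ is a fixed set $J$ violating the claim. Passing to the limit in the inequalities defining $J_{t_k}(x_k)$ gives $J\subset J_0(x')$, a contradiction.

By Lemma \ref{indep}(a), the vectors $c_0$ indexed by any set $J_0(x')$ are affinely independent. There are finitely many such sets with $x'\in P$, so the corresponding vectors $c_t$ remain affinely independent for small $|t|$. Hence the vectors $c_t$ indexed by $J_t(x)$ are affinely independent for $x\in P$, and by \eqref{equiv} for all $x\in\HH^n$. Lemma \ref{indep}(b) completes the proof.
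\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If both cohomology groups vanish, then every primitive $\Gamma$-tiling has $\log\lambda=0$ and $[\tau]=0$. It is a Dirichlet tiling by Theorem \ref{crit}.

Conversely, suppose that every primitive $\Gamma$-tiling is a Dirichlet tiling. One such tiling exists by assumption, and we apply Lemma \ref{deform} to it with a small $t\ne0$. A nonzero homomorphism $h$ would give a primitive $\Gamma$-tiling with multiplier $e^{th}\not\equiv1$. A nonzero class $[u]$ would give one with trivial multiplier and translation class $t[u]\ne0$. Both are excluded by Theorem \ref{crit}.
\end{proof}

\begin{cor}
Let $M=\HH^n/\Gamma$ be a closed hyperbolic manifold with $n\ge3$, $b_1(M)=0$ and $H^1(\Gamma,\R^{n,1})=0$. Then every convex fundamental polyhedron of $\Gamma$ whose images form a primitive tiling is a Dirichlet domain of $\Gamma$.
\end{cor}

For closed $3$-manifolds with $H^1(\Gamma,\R^{3,1})=0$, see \cite{Sca}.

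\section{Three-dimensional case}\label{sec:3d}

In this section we exhibit a group that has a primitive Dirichlet tiling and nonzero cohomology.

\begin{thm}\label{example}
There is a primitive tile-transitive tiling of $\HH^3$ that is not a Dirichlet tiling.
\end{thm}

We use Andreev's theorem \cite{And,RHD} for the combinatorial cube. It says that prescribed dihedral angles in $(0,\pi/2]$ are realized by a compact cube in $\HH^3$ if and only if two conditions hold. The three angles at each vertex must sum to more than $\pi$, and the four angles between consecutive faces of each of the three belts must sum to less than $2\pi$. The realization is unique up to an isometry respecting the labels of the faces.

Label the faces $a_1,a_2,a_3,b_1,b_2,b_3$, with $b_i$ opposite to $a_i$. Prescribe the angle $\pi/3$ at the four edges
\[
a_1\cap a_2,\qquad a_1\cap a_3,\qquad b_1\cap b_2,\qquad b_2\cap b_3,
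\]
and $\pi/2$ at the other eight. Both conditions hold, so we obtain a compact Coxeter cube $Q$. By uniqueness, $Q$ has an isometric involution $\sigma$ acting on the faces by $a_1\leftrightarrow b_2$, $a_2\leftrightarrow b_1$, $a_3\leftrightarrow b_3$.

Let $W$ be the reflection group of $Q$, and put $\Gamma=W\rtimes\langle\sigma\rangle$. Put $o=a_1\cap a_2\cap a_3$ and $o'=\sigma o=b_1\cap b_2\cap b_3$. The vertices adjacent to $o$ are $v_k=a_i\cap a_j\cap b_k$, where $\{i,j,k\}=\{1,2,3\}$. We denote the outer unit normal of a face by the same letter as the face.

\begin{lem}\label{cube}
Each vertex $v_k$ is strictly closer to $o$ than to $o'$. The vectors $a_1,a_2,b_1,b_2$ are linearly independent.
\end{lem}

\begin{proof}
Let $A$ and $B$ be the Gram matrices of the $a_i$ and of the $b_i$. Then
\[
A=\begin{pmatrix}1&-\frac12&-\frac12\\-\frac12&1&0\\-\frac12&0&1\end{pmatrix},\quad
B=\begin{pmatrix}1&-\frac12&0\\-\frac12&1&-\frac12\\0&-\frac12&1\end{pmatrix},\quad
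A^{-1}=\begin{pmatrix}2&1&1\\1&\frac32&\frac12\\1&\frac12&\frac32\end{pmatrix},
\]
and $\det A=\det B=\frac12$.

Put $\beta_k=-\ip{o}{b_k}>0$ and $C_k=-\ip{a_k}{b_k}$. The edge $[o,v_k]$ is perpendicular to the face $b_k$. Hence $v_k$ is a positive multiple of $o+\beta_kb_k$, and $\cosh^2d(o,v_k)=1+\beta_k^2$. Since $\ip{v_k}{a_k}<0$, we have $C_k>0$. The symmetry $\sigma$ gives $C_1=C_2$.

Let $(a_i^*)$ be the basis of $o^\perp$ dual to $(a_i)$, and put $w_k=\beta_k/C_k$. Then $b_k=C_k(w_ko-a_k^*)$, and therefore
\begin{equation}\label{gram}
\frac{B_{ij}}{C_iC_j}=(A^{-1})_{ij}-w_iw_j .
\end{equation}
With $p=C_1^{-2}$ and $q=C_3^{-2}$, this gives
\[
w_1^2=2-p,\quad w_2^2=\tfrac32-p,\quad w_3^2=\tfrac32-q,\quad w_1w_2=1+\tfrac p2,\quad w_1w_3=1 .
\]
So $(2-p)(\frac32-p)=(1+\frac p2)^2$, that is, $3p^2-18p+8=0$. As $p<2$, we get $p=(9-\sqrt{57})/3\in(0,\frac12)$. Then $q=\frac32-\frac1{2-p}\in(\frac56,1)$. Thus
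\begin{equation}\label{bounds}
C_1^2>2,\qquad 1<C_3^2<\tfrac65 .
\end{equation}

Put $D=\cosh d(o,o')$. The equations $\ip{o'}{b_k}=0$ give $o'=D\bigl(o-\sum_k w_ka_k\bigr)$, so $D^{-2}=1-w^{\mathsf T}Aw$. Taking determinants in \eqref{gram}, we obtain
\[
\frac{\det B}{(C_1C_2C_3)^2}=\frac{1-w^{\mathsf T}Aw}{\det A},
\qquad\text{so}\qquad D=2C_1^2C_3 .
\]
By \eqref{gram}, we also have $\cosh^2d(o,v_k)=C_k^2(A^{-1})_{kk}$. These three numbers are $2C_1^2$, $\frac32C_1^2$ and $\frac32C_3^2$, and by \eqref{bounds} each is less than $D$. The triangle $ov_ko'$ has a right angle at $v_k$, because $o'$ lies in the face $b_k$. Hence $D=\cosh d(o,v_k)\cosh d(v_k,o')$, and the first statement follows.

The orthogonal complement of $a_1,a_2$ is spanned by $o$ and $a_3^*$. The products of $b_1$ and $b_2$ with these two vectors are $-C_1(w_1,1)$ and $-C_1(w_2,\frac12)$. These pairs are proportional only if $w_1=2w_2$, which would force $p=\frac43$. This proves the second statement.
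\end{proof}

\begin{lem}\label{cubeprim}
The Dirichlet tiling of the orbit $\Gamma o=Wo\cup Wo'$ is primitive.
\end{lem}

\begin{proof}
By Lemma \ref{indep}(b), it is enough to show that the sites nearest to a point $x\in Q$ are affinely independent. Let $W_x$ be the group generated by the reflections in the faces of $Q$ that contain $x$. By a standard property of reflection groups, for $y\in Q$ the points of $Wy$ nearest to $x$ are exactly those of $W_xy$.

Let $E$ be the bisector of $o$ and $o'$. By Lemma \ref{cube} and the symmetry $\sigma$, it strictly separates $o,v_1,v_2,v_3$ from the other four vertices of $Q$. So $E$ crosses the six edges $a_i\cap b_j$ transversally and misses all other edges.

Suppose that $d(x,o)\le d(x,o')$. The edges $b_i\cap b_j$ lie strictly on the side of $o'$, so $x$ belongs to at most one of the faces $b_j$. If it belongs to none, then $W_xo=\{o\}$. If $x\in b_j$, then the other faces through $x$ are among the $a_i$ with $i\neq j$. Their reflections fix $o$ and commute with the reflection in $b_j$. Hence $W_xo=\{o,\ o+2\beta_jb_j\}$. Symmetrically, if $d(x,o')\le d(x,o)$, then $W_xo'$ consists of $o'$ and, when $x\in a_i$, one more point differing from $o'$ by a multiple of $a_i$.

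If $x\notin E$, there are thus at most two nearest sites. If $x\in E$, their affine independence amounts to the linear independence of $o-o'$ and the normals of the faces through $x$. This holds because $E$ is transversal to every face and edge of $Q$ that it meets.
\end{proof}

\begin{proof}[Proof of Theorem \ref{example}]
By Lemma \ref{cubeprim} and Theorem \ref{main}, it suffices to show that $H^1(\Gamma,\R^{3,1})\ne0$. Put $\varepsilon_f=1$ for $f\in\{a_3,b_3\}$, and $\varepsilon_f=0$ for the other four faces. Let the reflection in the face $f$ act on $\R^{3,1}$ as the affine reflection
\[
v\longmapsto v-2\bigl(\ip vf-\varepsilon_f\bigr)f .
\]
The affine mirrors of two adjacent faces intersect, so all Coxeter relations of $W$ are satisfied. The function $\varepsilon$ is $\sigma$-invariant. Hence letting $\sigma$ act linearly extends this to an affine action of $\Gamma$, whose translation part is a cocycle.

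If this cocycle were a coboundary, the action would have a fixed point $v$, and $\ip vf=\varepsilon_f$ would hold for all faces $f$. By Lemma \ref{cube}, the equations for $a_1,a_2,b_1,b_2$ force $v=0$. This contradicts $\ip{v}{a_3}=1$.
\end{proof}

\section{Euclidean case}\label{sec:eucl}

For comparison, we show that there is no obstruction in $\EE^n$. The argument combines the lifting theorem of Davis \cite{Dav} with Voronoi's construction of a quadratic form, and we claim no novelty for it.

\begin{thm}
For $n\ge3$, every primitive $\Gamma$-tiling of $\EE^n$ is a Dirichlet tiling for some $\Gamma$-invariant Euclidean metric.
\end{thm}

\begin{proof}
The proof of Lemma \ref{lift} applies with $\nu(T,S)$ replaced by the signed distance to the hyperplane of $T\cap S$. It gives a convex function $\Phi$ whose maximal domains of linearity are the tiles. This function is unique up to a positive factor and an affine summand. As the tiles are bounded, $\Phi$ is not affine on any line through an interior point of a tile. By uniqueness, there is a homomorphism $\lambda\colon\Gamma\to\R_{>0}$ such that each $\Phi\circ\gamma-\lambda(\gamma)\Phi$ is affine.

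By Bieberbach's theorem, the translations in $\Gamma$ form a lattice $\Lambda$ of rank $n$ and finite index. For $t\in\Lambda$ put $D_tf=f(\cdot+t)-\lambda(t)f$. These operators commute. Suppose that $\lambda(t_0)\ne1$. Then $D_{t_0}$ is bijective on affine functions, so after subtracting one from $\Phi$ we have $D_{t_0}\Phi=0$. Each $D_t\Phi$ is affine and is annihilated by $D_{t_0}$, so it vanishes. Write $\lambda(t)=e^{\ell(t)}$ with $\ell$ linear. Then $e^{-\ell}\Phi$ is periodic. Hence $\Phi$ is bounded, and therefore constant, on every line parallel to $\ker\ell$. This is a contradiction. So $\lambda\equiv1$ on $\Lambda$, and hence on $\Gamma$.

The affine functions $A_t=\Phi(\cdot+t)-\Phi$ satisfy $A_{t+t'}(x)=A_t(x+t')+A_{t'}(x)$. Their linear parts therefore define a symmetric bilinear form $\beta(t,x)$, and $A_t(0)-\frac12\beta(t,t)$ extends to a linear function $l(t)$. The function
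\[
f(x)=\tfrac12\beta(x,x)+l(x)-\Phi(x)
\]
is $\Lambda$-periodic and so bounded. If $\beta(z,z)\le0$ for some $z\ne0$, then on each line parallel to $z$ the convex function $\Phi$ lies below an affine function, and so is affine. Thus $\beta$ is positive definite.

For $\gamma\in\Gamma$, the difference $f\circ\gamma-f$ is a bounded polynomial, hence a constant. The constant is zero because $f\circ\gamma$ and $f$ have the same supremum. So $f$ and $\beta$ are $\Gamma$-invariant. Finally, $f$ is the minimum of functions $\frac12\beta(x-o_T,x-o_T)+\kappa_T$, and the function indexed by $T$ attains this minimum exactly on $T$. Invariance and transitivity make all the constants $\kappa_T$ equal. Hence the tiles are the Dirichlet cells of the points $o_T$ for the metric $\beta$.
\end{proof}

\end{document}
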